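\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{Remarks}[theorem]{Remarks}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Infinite product rigidity for biexact groups without property (T)}
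\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\G_n)_{n\in\mathbb N}$ be any sequence of non-amenable, icc, biexact groups. We characterize the countable groups $\La$ with $L(\La)\cong L(\oplus_n\G_n)$. They are the icc groups containing a direct sum $\oplus_n\La_n$ of normal subgroups, with amenable quotient, such that $L(\La_n)$ is an amplification of $L(\G_n)$ or is $L(\G_n)\ot\R$, and $\La$ acts on it by approximately inner automorphisms. This removes property (T) and weak amenability from the infinite product rigidity theorem of Chifan and Udrea, corrects its conclusion, and adds the converse. If $\La$ is torsion free, every $\La_n$ is a direct factor of $\La$. In general this fails: $L(\oplus_n\F_\infty)$ is the factor of a group that is not even virtually a direct product. This disproves the conjecture that their theorem holds unchanged without property (T).
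\end{abstract}

\maketitle

\section{Introduction}

The von Neumann algebra $L(\G)$ of a countable group $\G$ is generated by the left regular representation of $\G$. It is a II$_1$ factor exactly when $\G$ is icc, that is, infinite with all nontrivial conjugacy classes infinite \cite{MvN43}. Much of the group can be lost in this passage. By Connes' theorem \cite{Co76}, every amenable icc group yields the hyperfinite II$_1$ factor $\R$.

For non-amenable groups, Popa's deformation/rigidity theory \cite{Po06} has shown that far more can survive, in some cases the whole group \cite{IPV10}. An intermediate problem is to decide whether a group-theoretic construction used to build $\G$ must also be present in every group $\La$ with $L(\La)\cong L(\G)$. We study this problem for infinite direct sums.

\subsection{Statements of main results}
Ozawa and Popa proved unique prime factorization for finite tensor products of biexact group factors \cite{OP03}, and Isono treated infinite tensor products \cite{Is17}. Chifan, de Santiago and Sinclair showed that a finite product of icc hyperbolic groups is recognized as a product by its factor \cite{CdSS16}. For further results on finite products see \cite{CDD20,Dr20,CD26}.

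Chifan and Udrea took up the infinite case. Their result \cite[Theorem A]{CU18} concerns icc groups $\G_n$ that are biexact, weakly amenable and have property (T). It states that if $L(\La)\cong L(\oplus_n\G_n)$, then $\La=(\oplus_n\La_n)\oplus A$, where $A$ is amenable and $L(\La_n)$ is an amplification of $L(\G_n)$. They conjectured that property (T) is unnecessary \cite[Section 3]{CU18}. Their method has since been applied to summands built from property (T) wreath-like products \cite{AMCOS25,AMCFQ26}.

Our main result is a necessary and sufficient condition, valid for all biexact summands.

\begin{main}\label{A}
Let $(\G_n)_{n\in\mathbb N}$ be non-amenable, icc, biexact groups, and let $\La$ be an arbitrary countable group. Then $L(\La)\cong L(\oplus_n\G_n)$ if and only if $\La$ is icc and has pairwise commuting normal icc subgroups $(\La_n)_{n\in\mathbb N}$ such that:
\begin{enumerate}
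\item[(a)] each $L(\La_n)$ is isomorphic to an amplification of $L(\G_n)$ or to $L(\G_n)\ot\R$;
\item[(b)] conjugation by any $g\in\La$ induces an approximately inner automorphism of each $L(\La_n)$;
\item[(c)] the quotient $\La/\oplus_n\La_n$ is amenable.
\end{enumerate}
Moreover, if $L(\La)=L(\oplus_n\G_n)$, the subgroups can be chosen so that for every $k$ there are $t_1,\dots,t_k>0$ and a unitary $u\in L(\La)$ with
\begin{equation}\label{conj}
L(\La_n)=uL(\G_n)^{t_n}u^*\ot A_n\qquad\text{for all }n\leq k,
\end{equation}
where $A_n=\C1$ or $A_n\cong\R$.
\end{main}

The theorem applies, for instance, to all non-amenable icc subgroups of hyperbolic groups, including free groups of any rank. Condition (b) holds whenever conjugation by $g$ agrees with an inner automorphism of $\La_n$ on each finite subset of $\La_n$. Under mild assumptions the factors $A_n$ disappear, and (b) says that $\La_n$ is a direct factor.

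\begin{mcor}\label{B}
Let $(\G_n)_n$ be as in Theorem \ref{A}. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\La$ has no infinite locally finite subgroup (for example, $\La$ is torsion free);
\item[(ii)] $\La$ is finitely generated;
\item[(iii)] every $\G_n$ has property (T).
\end{enumerate}
Then $L(\La)\cong L(\oplus_n\G_n)$ if and only if $\La$ is icc and has pairwise commuting direct factors $\La_n$ such that $L(\La_n)$ is an amplification of $L(\G_n)$ and $\La/\oplus_n\La_n$ is amenable.

If $L(\La)=L(\oplus_n\G_n)$, then \eqref{conj} holds with $A_n=\C1$. Writing $\La=\La_1\times\dots\times\La_k\times\Theta_k$, we also have $uL(\oplus_{n>k}\G_n)^{1/(t_1\cdots t_k)}u^*=L(\Theta_k)$.
\end{mcor}

Theorem \ref{A} differs from the conjectured statement in two ways. The amenable group is a quotient instead of a direct summand, and the $\La_n$ need not be direct factors. Both changes are forced.

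\begin{main}\label{C}
\begin{enumerate}
\item Let $(\G_n)_n$ be as in Theorem \ref{A} and let $1\neq g_n\in\G_n$. Let $\La\leqslant\prod_n\G_n$ be generated by $\oplus_n\G_n$ and $(g_n)_n$. Then $L(\La)\cong L(\oplus_n\G_n)$, but $\La$ is not a direct sum of infinitely many nontrivial groups.
\item There is a group $\La$ with $L(\La)\cong L(\oplus_n\F_\infty)$ such that no finite index subgroup of $\La$ is a direct product of two nontrivial groups.
\end{enumerate}
\end{main}

Part (1) shows that the conclusion of \cite[Theorem A]{CU18} must be amended even for property (T) summands. The proof there produces decompositions $\La=\La_1\times\dots\times\La_k\times\Theta_k$ for all $k$. It then infers that $\La$ is generated by the $\La_n$ and $\cap_k\Theta_k$, and this is the step that fails. Corollary \ref{B}(iii) is the corrected statement. Part (2) shows that the corrected statement is in turn false without property (T), although $\F_\infty$ is biexact and weakly amenable.

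The proof starts along the lines of \cite{CdSS16,CU18}. The comultiplication of \cite{IPV10}, the ultrapower technique of \cite{Io11,DHI16} and solidity yield a subgroup $\Sg\leqslant\La$ that represents $\oplus_{m\neq n}\G_m$ up to finite index. In \cite{CU18}, property (T) serves to show that an increasing sequence of finitely generated subgroups of the virtual centralizer of $\Sg$ stabilizes. In general it does not. We work instead with the whole virtual centralizer, and control it by the finite index criterion of Proposition \ref{attach}(3). The converse rests on Ocneanu's classification of amenable group actions \cite{Oc85}. The group in Theorem \ref{C}(2) is modelled on Vaes' inner amenable group whose factor does not have property Gamma \cite{Va12}.

\section{Preliminaries}

\subsection{Notations}
Groups are countable, and tracial von Neumann algebras have separable predual. We write $\U(M)$ for the unitary group of $M$. For $B\subseteq M$, we write $E_B$ for the trace preserving conditional expectation and $(\langle M,e_B\rangle,\Tr)$ for the basic construction. The canonical unitaries of $L(\La)$ are denoted by $v_g$.

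For $\Sg\leqslant\La$, the centralizer is $C_\La(\Sg)$. The virtual centralizer $vC_\La(\Sg)$ consists of the elements that commute with a finite index subgroup of $\Sg$. Comparing Fourier coefficients gives
\begin{equation}\label{vc}
L(\Sg)'\cap L(\La)\subseteq L(vC_\La(\Sg)).
\end{equation}
We call $\Sg$ \emph{commensurated} if $[\Sg:\Sg\cap g\Sg g^{-1}]<\infty$ for all $g\in\La$. In this case $vC_\La(\Sg)$ is normal in $\La$.

\begin{lem}\label{icc}
Let $\Om$ be a normal icc subgroup of $\La$. Then $vC_\La(\Om)=C_\La(\Om)$. If $\Ad(v_g)$ restricts to an inner automorphism of $L(\Om)$, then $g\in\Om\, C_\La(\Om)$.
\end{lem}

\begin{proof}
Suppose $g$ commutes with a finite index normal subgroup $\Om'$ of $\Om$. For $h\in\Om$, the commutator $[h,g]\in\Om$ also commutes with $\Om'$, so it is trivial. This proves the first assertion. If $\Ad(v_g)=\Ad(w)$ on $L(\Om)$ with $w\in\U(L(\Om))$, then $w^*v_g$ commutes with $L(\Om)$ and is supported on $\Om g$. Now apply \eqref{vc}.
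\end{proof}

\subsection{Popa's intertwining techniques}

\begin{theorem}[{\cite[Section 2]{Po03}}]\label{popa}
Let $A\subseteq pMp$ and $B\subseteq qMq$ be von Neumann subalgebras of a tracial von Neumann algebra. The following are equivalent.
\begin{enumerate}
\item There are projections $p_0\in A$ and $q_0\in B$, a unital normal $*$-homomorphism $\theta:p_0Ap_0\to q_0Bq_0$ and a nonzero partial isometry $v\in q_0Mp_0$ with $\theta(x)v=vx$ for all $x\in p_0Ap_0$.
\item $pL^2(M)q$ contains a nonzero $A$-$B$-subbimodule of finite right dimension.
\item No sequence $w_k\in\U(A)$ satisfies $\|E_B(x^*w_ky)\|_2\to0$ for all $x,y\in pMq$.
\end{enumerate}
\end{theorem}

When these conditions hold we write $A\prec_MB$. For unital subalgebras, (2) says that $A'\cap\langle M,e_B\rangle$ contains a nonzero positive element of finite trace. We will use three standard complements.
\begin{itemize}
\item If $A\nprec_MB_j$ for countably many $B_j$, a single sequence of unitaries witnesses this for all $j$ \cite[Remark 3.3]{Va07}.
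\item If $A\prec_MB$, then $B'\cap qMq\prec_MA'\cap pMp$ \cite[Lemma 3.5]{Va07}.
\item A right $L(\Sg)$-submodule of $\ell^2\La$ of finite dimension has finite dimension over the algebra of any finite index subgroup of $\Sg$. The module it generates over the algebra of any larger subgroup also has finite dimension.
\end{itemize}

\begin{lem}\label{corner}
Let $B$ be a von Neumann subalgebra of a II$_1$ factor $N$ with $N\prec_NB$. There is a nonzero projection $e\in B'\cap N$ such that $Be\subseteq eNe$ is an irreducible subfactor of finite index.
\end{lem}

\begin{proof}
Take a nonzero $N$-$B$-subbimodule of $L^2(N)$ of finite right dimension. It has the form $L^2(N)e_0$ for a projection $e_0\in B'\cap N$. Then $N\prec_NBe_0$, and so $e_0(B'\cap N)e_0\prec_N\C1$. Hence $e_0(B'\cap N)e_0$ has a minimal projection $e$. The inclusion $Be\subseteq eNe$ is irreducible, and it has finite index because $L^2(eNe)\subseteq L^2(N)e_0$.
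\end{proof}

\begin{lem}\label{support}
Let $\Sg,\Upsilon\leqslant\La$. Every $L(\Sg)$-$L(\Upsilon)$-subbimodule of $\ell^2\La$ of finite right dimension is supported on $\{g:|\Sg g\Upsilon/\Upsilon|<\infty\}$. In particular, $L(\La)\prec_{L(\La)}L(\Upsilon)$ implies $[\La:\Upsilon]<\infty$.
\end{lem}

\begin{proof}
Let $T$ be the projection onto the bimodule. Its dimension is $\sum_{g\Upsilon\in\La/\Upsilon}\|T\delta_g\|^2$, and the function $g\mapsto\|T\delta_g\|$ is constant on each double coset $\Sg g\Upsilon$.
\end{proof}

For $M=L(\La)$, the comultiplication $\Delta:M\to M\ot M$ is given by $\Delta(v_g)=v_g\otimes v_g$. It is invariant under the flip. We need the following form of Ioana's ultrapower technique \cite{Io11}.

\begin{theorem}[{\cite[Theorem 4.1]{DHI16}}]\label{dhi}
Let $A,B\subseteq M=L(\La)$ be von Neumann subalgebras with $\Delta(A)\prec_{M\ot M}B\ot M$. There is a decreasing sequence of subgroups $\Sg_k\leqslant\La$ such that $A\prec_ML(\Sg_k)$ for all $k$ and $B'\cap M\prec_ML(\cup_kC_\La(\Sg_k))$.
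\end{theorem}

\subsection{Tensor decompositions}\label{tensor}
Let $M$ be a II$_1$ factor. A subfactor $P$ is a \emph{tensor factor} if $M=P\ot(P'\cap M)$. For this it suffices that $pPp$ be a tensor factor of $pMp$ for one nonzero projection $p\in P$, since $(pPp)'\cap pMp=(P'\cap M)p$.

Consider decompositions $eMe=P\ot Q$ of corners of $M$ into II$_1$ factors. We call two of them \emph{equivalent} if a partial isometry of $M$ carries a corner $pPp\ot qQq$ of the first onto such a corner of the second, factor by factor. This is an equivalence relation. The decompositions of $M$ equivalent to $M=P\ot Q$ are the unitary conjugates of $M=P^t\ot Q^{1/t}$, $t>0$; see \cite{OP03}.

Suppose that $eMe=\tilde P\ot\tilde Q$ and that $\tilde P$ lies in a subfactor $N\subseteq M$. Choose partial isometries $b_1=e,b_2,\dots,b_r\in N$ with $b_i^*b_i\in\tilde P$ and $\sum_ib_ib_i^*=1$. Put
\begin{equation}\label{amp}
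\hat P=\sum_{i,j}b_i\tilde Pb_j^*,\qquad \hat Q=\Big\{\sum_ib_iyb_i^*:y\in\tilde Q\Big\}.
\end{equation}
Then $M=\hat P\ot\hat Q$ is an equivalent decomposition, and $\hat P\subseteq N$.

\begin{lem}\label{unitary}
Let $M$ be a II$_1$ factor.
\begin{enumerate}
\item Let $\theta:P\to\hat P$ be an isomorphism between tensor factors of $M$. If some nonzero $a\in M$ satisfies $\theta(x)a=ax$ for all $x\in P$, then $\theta=\Ad(u)|_P$ for some $u\in\U(M)$.
\item Let $(P_n)_{n\leq k}$ and $(\hat P_n)_{n\leq k}$ be two families of commuting II$_1$ tensor factors of $M$. If $\hat P_n=u_nP_nu_n^*$ with $u_n\in\U(M)$, then a single unitary conjugates $P_n$ onto $\hat P_n$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the relative commutant of $\{\operatorname{diag}(\theta(x),x):x\in P\}$ in $M_2(M)$. Its two diagonal corners are factors and its off-diagonal corner is nonzero. Hence it is a factor. In it the two diagonal projections have the same trace, so they are equivalent.

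(2) We may assume that $\hat P_1=P_1$. The remaining algebras are then tensor factors of $M_1=P_1'\cap M$. For $n\geq2$, choose $x\in P_1$ with $E_{M_1}(u_nx)\neq0$. Applying (1) to this element shows that $P_n$ and $\hat P_n$ are conjugate inside $M_1$. Conclude by induction.
\end{proof}

\subsection{Biexact groups}\label{biexact}
For a group $\G$ put
\[
\mathcal S(\G)=\{f\in\ell^\infty(\G):f(\,\cdot\,t)-f\in c_0(\G)\text{ for all }t\in\G\}.
\]
The group is \emph{biexact} if its left action on $\mathcal S(\G)/c_0(\G)$ is amenable \cite[Section 15.2]{BO08}. The full crossed product $\mathcal S(\G)\rtimes\G$ is then an extension of nuclear algebras. Hence its quotient $C^*(\mathcal S(\G),C^*_r(\G))\subseteq B(\ell^2\G)$ is nuclear.

If $\G$ is also non-amenable and icc, then every amplification of $L(\G)$ is \emph{solid}: diffuse subalgebras have amenable relative commutant. These factors are also \emph{full}, meaning that they do not have property Gamma \cite{Oz03}.

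\subsection{Approximately inner automorphisms}
An automorphism $\theta$ of a II$_1$ factor is \emph{approximately inner} if it is a pointwise $\|\cdot\|_2$-limit of inner automorphisms. It is \emph{centrally trivial} if $\|\theta(x_k)-x_k\|_2\to0$ for every bounded central sequence $(x_k)$. Every automorphism of $\R$ is approximately inner, and the centrally trivial ones are inner \cite{Co75}. The next lemma is a known consequence of Connes' work.

\begin{lem}\label{chi}
Let $P$ be a full II$_1$ factor and let $A$ be $\C$ or $\R$. An automorphism $\theta$ of $P\ot A$ that is approximately inner and centrally trivial is inner.
\end{lem}

\begin{proof}
By \cite[Theorem 2.1]{Co76} there are $x_1,\dots,x_r\in\U(P)$ and $\kappa>0$ such that
\[
\|y-E_A(y)\|_2^2\leq\kappa\sum_i\|[x_i,y]\|_2^2\qquad\text{for all }y\in P\ot A.
\]
Write $\theta=\lim_k\Ad(w_k)$. For large $k$ and $l$, the unitary $w_k^*w_l$ is within $1/4$ of $A$. Letting $l\to\infty$, we find $k$ with $\|\theta(x)w_kx^*-w_k\|_2\leq1/2$ for all $x\in\U(P)$. Let $a$ be the element of minimal $\|\cdot\|_2$-norm in the closed convex hull of the elements $\theta(x)w_kx^*$. Then $a\neq0$ and $\theta(x)a=ax$ for all $x\in P$. By Lemma \ref{unitary}(1), $\theta=\Ad(u)\circ(\mathrm{id}\otimes\beta)$ for an automorphism $\beta$ of $A$. Since $\beta$ is centrally trivial, it is inner.
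\end{proof}

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{Oc85}}]\label{ocneanu}
Let $\alpha$ be a cocycle action of a countable amenable group $G$ on a McDuff II$_1$ factor $B$. Assume that, for every $g\neq1$, the automorphism $\alpha_g$ is approximately inner and not centrally trivial. Then there is a decomposition $B=B_0\ot R_0$, with $B_0\cong B$ and $R_0\cong\R$, such that every $\alpha_g$ is an inner perturbation of an automorphism of the form $\mathrm{id}_{B_0}\otimes\sigma_g$.
\end{theorem}

\section{Proof of Theorem \ref{A}}

We first recover one summand at a time, then assemble the summands, and finally prove the converse.

\begin{notation}\label{not}
Let $(\G_n)_n$ be non-amenable, icc, biexact groups and let $\G=\oplus_n\G_n$. Assume that $M=L(\G)=L(\La)$, with canonical unitaries $(u_\gamma)_{\gamma\in\G}$ and $(v_g)_{g\in\La}$. In particular $\La$ is icc. Put $P_n=L(\G_n)$ and $Q_n=L(\oplus_{m\neq n}\G_m)$, and let $\Delta$ be the comultiplication along $\La$.
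\end{notation}

For weakly amenable summands, the next statement is proved in \cite[Section 3]{CU18}. We avoid weak amenability by a variant of the arguments in \cite{Oz03,BC15} that treats all summands at once.

\begin{prop}\label{sub}
Assume Notation \ref{not}. For every $n$ there is a subgroup $\Sg\leqslant\La$ with non-amenable centralizer such that $Q_n\prec_ML(\Sg)$.
\end{prop}

\begin{proof}
Put $\mathcal M=M\ot M$. It suffices to find $j$ with $\Delta(Q_n)\prec_{\mathcal M}Q_j\ot M$. Indeed, Theorem \ref{dhi} then gives subgroups $\Sg_k$ with $Q_n\prec_ML(\Sg_k)$ and $P_j\prec_ML(\cup_kC_\La(\Sg_k))$. The latter forces some $C_\La(\Sg_k)$ to be non-amenable.

Suppose there is no such $j$. Choose unitaries $w_k\in\Delta(Q_n)$ with
\begin{equation}\label{escape}
\|E_{Q_j\ot M}(xw_k)\|_2\to0\qquad\text{for all }j\text{ and all }x\in\mathcal M.
\end{equation}
Regard the elements of $\mathcal S(\G_j)$ as functions on $\G$ that depend only on the $j$-th coordinate. Let $\mathfrak A\subseteq B(\ell^2\G)$ be the $C^*$-algebra generated by $C^*_r(\G)$ and all the $\mathcal S(\G_j)$. It is the infinite minimal tensor product of the nuclear algebras from Section \ref{biexact}, so it is nuclear.

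Let $\mathfrak A$ act on the first leg of $L^2(\mathcal M)$, and write $\rho(b)$ for right multiplication by $b\in\mathcal M$. Taking a weak limit along a free ultrafilter, define a unital completely positive map
\[
\Phi:\mathfrak A\to B(L^2(\mathcal M)),\qquad\Phi(T)=\lim_k\rho(w_k)^*T\rho(w_k).
\]
It is the identity on $C^*_r(\G)$, and its range commutes with $1\otimes M$.

\begin{claim}\label{commute}
The range of $\Phi$ commutes with $\rho(\Delta(P_n))$.
\end{claim}

\noindent\emph{Proof of Claim \ref{commute}.}
We show that, for $T\in\mathfrak A$ and $x,y,b\in\mathcal M$,
\begin{equation}\label{small}
\langle T(xw_kb),yw_k\rangle-\langle T(xw_k),yw_kb^*\rangle\to0.
\end{equation}
Both terms are bounded by $\|T\|\|x\|\|y\|\|b\|_2$. So we may assume that $b=u_t\otimes d$ with $t\in\G$, and that $T=fu_\gamma$, where $f=f_1\cdots f_m$ and $f_j\in\mathcal S(\G_j)$. Put $h=f(\,\cdot\,t)-f$. The difference in \eqref{small} has absolute value at most
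\[
\|d\|\,\|y\|\,\|(hu_\gamma\otimes1)(xw_k)\|_2.
\]
We have $|h|\leq h_1+\dots+h_m$ with $h_j\in c_0(\G_j)$. For $s\in\G_j$, multiplying a vector $\xi$ by the indicator function of $\{\gamma\in\G:\gamma_j=s\}$ gives a vector of norm $\|E_{Q_j\ot M}((u_s^*\otimes1)\xi)\|_2$. Hence \eqref{small} follows from \eqref{escape}.

If $b\in\Delta(P_n)$, then $b$ commutes with $w_k$. In this case \eqref{small} says that $\langle\Phi(T)(xb),y\rangle=\langle\Phi(T)x,yb^*\rangle$.\hfill$\blacksquare$

\smallskip
Identify $L^2(\mathcal M)$ with $\ell^2(\La\times\La)$. After the change of variables $(g,h)\mapsto(g,hg^{-1})$, the algebras $1\otimes M$ and $\rho(\Delta(P_n))$ act on different tensor legs. They therefore generate $M\otimes_{\min}P_n^{\mathrm{op}}$. By Claim \ref{commute} and the nuclearity of $\mathfrak A$, left and right multiplication define a representation of
\[
(C^*_r(\G)\otimes_{\min}M)\otimes_{\min}P_n^{\mathrm{op}}
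\]
on $L^2(\mathcal M)$. By Arveson's theorem it extends to a unital completely positive map on $(C^*_r(\G)\otimes_{\min}M)\otimes_{\min}B(L^2(P_n))$. The algebra $C^*_r(\G)\otimes_{\min}M$ lies in the multiplicative domain, so the image of $B(L^2(P_n))$ lies in $\mathcal M'=\rho(\mathcal M)$. Composing with the trace of $\rho(\mathcal M)$ gives a hypertrace for $P_n^{\mathrm{op}}$. This contradicts the non-amenability of $\G_n$.
\end{proof}

In the next two results we fix $n$, write $P=P_n$ and $Q=Q_n$, and let $\Sg$ be given by Proposition \ref{sub}.

\begin{prop}\label{attach}
The following hold.
\begin{enumerate}
\item There are a nonzero projection $e\in L(\Sg)'\cap M$ and a decomposition $eMe=\tilde P\ot\tilde Q$, equivalent to $M=P\ot Q$, such that $L(\Sg)e$ is an irreducible finite index subfactor of $\tilde Q$.
\item $\Sg$ is commensurated in $\La$.
\item If $\Upsilon\leqslant\La$ contains a finite index subgroup of $\Sg$ and $P\prec_ML(\Upsilon)$, then $[\La:\Upsilon]<\infty$.
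\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $\theta:qQq\to rL(\Sg)r$ and $v$ as in Theorem \ref{popa}(1). Put $D=\theta(qQq)$ and $D^c=D'\cap rMr$. Then $v^*v=p\otimes q$ for a projection $p\in P$, and $vv^*\in D^c$. Moreover,
\[
Dvv^*=vQv^*,\qquad vv^*D^cvv^*=vPv^*.
\]
Let $z$ be the central support of $vv^*$ in $D^c$. Then $D^cz$ is an amplification of $P$, and by Section \ref{tensor} we have a decomposition $zMz=D^cz\ot Dz$ equivalent to $M=P\ot Q$.

Put $C=C_\La(\Sg)$. Since $L(C)r\subseteq D^c$, the projection $z$ commutes with $L(C)$. As $C$ is non-amenable, $L(C)$ has no amenable direct summand. Thus $L(C)z$ is a non-amenable subalgebra of the solid factor $D^cz$, and so $Z=(L(C)z)'\cap D^cz$ has a minimal projection $f$.

Consider $N=L(C)'\cap M$, which contains $L(\Sg)$. We have $zNz=Z\ot Dz$, and therefore
\begin{equation}\label{fNf}
fNf=Df.
\end{equation}
Let $c$ be the central support of $f$ in $N$. By \eqref{fNf}, $Nc$ is a II$_1$ factor. Since $fMf=fD^cf\ot Df$, it is a tensor factor of $cMc$, and the resulting decomposition is equivalent to $M=P\ot Q$, with $Nc$ corresponding to $Q$.

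The homomorphism $xf\mapsto xc$, $x\in D$, and the partial isometry $f$ show that $Nc\prec_{Nc}L(\Sg)c$. Lemma \ref{corner} gives a projection $e\in L(\Sg)'\cap Nc$ such that $L(\Sg)e\subseteq eNe$ is irreducible of finite index. Put $\tilde Q=eNe$ and $\tilde P=\tilde Q'\cap eMe$.

(2) Let $\Theta$ be the commensurator of $\Sg$ in $\La$. For $x\in\U(\tilde P)$, the space $xL^2(\tilde Q)$ is an $L(\Sg)$-bimodule of finite right dimension. These spaces span $L^2(eMe)$, which is closed under adjoints. By Lemma \ref{support} we get $eMe\subseteq L(\Theta)$, and then $[\La:\Theta]<\infty$. So $\Theta$ is icc, and $L(\Theta)$ is a subfactor of $M$ containing a corner of $M$. Hence $\Theta=\La$.

(3) Let $\mathcal L\neq0$ be the closed span of the $Q$-$L(\Sg)$-subbimodules $\mathcal L_0\subseteq L^2(M)$ of finite right dimension. It is invariant under left multiplication by $P$ and $Q$. By (2), each $\mathcal L_0v_g$ has finite dimension over $L(\Sg\cap g^{-1}\Sg g)$, so it generates a right $L(\Sg)$-module of finite dimension. Thus $\mathcal L$ is an $M$-bimodule, and $\mathcal L=L^2(M)$.

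Each $\mathcal L_0$ also generates a right $L(\Upsilon)$-module of finite dimension. Consequently, the projections of finite trace in $Q'\cap\langle M,e_{L(\Upsilon)}\rangle$ have supremum $1$.

By hypothesis there is a nonzero projection $a\in P'\cap\langle M,e_{L(\Upsilon)}\rangle$ of finite trace. Choose a projection $b\in Q'\cap\langle M,e_{L(\Upsilon)}\rangle$ of finite trace with $\Tr(ab)>0$. Let $a_0$ be the element of minimal $\|\cdot\|_{2,\Tr}$-norm in the closed convex hull of $\{yay^*:y\in\U(Q)\}$. It is positive, has finite trace, and commutes with both $P$ and $Q$. It is nonzero because $\Tr(a_0b)=\Tr(ab)$. Hence $M\prec_ML(\Upsilon)$, and Lemma \ref{support} applies.
\end{proof}

\begin{theorem}\label{one}
The group $\Om=vC_\La(\Sg)$ has the following properties.
\begin{enumerate}
\item $\Om$ is normal in $\La$ and icc.
\item There is a decomposition $M=\hat P\ot\hat Q$, equivalent to $M=P\ot Q$, such that $L(\Om)=\hat P\ot A$ for a subfactor $A\subseteq\hat Q$ with $A=\C1$ or $A\cong\R$.
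\item For every $g\in\La$, the automorphism $\Ad(v_g)$ of $L(\Om)$ is approximately inner. If $A=\C1$, then $\La=\Om\times C_\La(\Om)$.
\item If $A\cong\R$, then $\Sg\cap\Om$ is an infinite locally finite group, $\La$ is not finitely generated, and $\G_n$ does not have property (T).
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of Proposition \ref{attach}.

(1) Normality follows from Proposition \ref{attach}(2). By \eqref{vc} we have $\tilde P\subseteq L(\Om)$, so $P\prec_ML(\Om)$. Suppose $h\in\Om$ has a finite conjugacy class in $\Om$. Then $C_\La(h)$ contains finite index subgroups of both $\Om$ and $\Sg$. By Proposition \ref{attach}(3) it has finite index in $\La$, so $h=1$.

(2) Write $\Om$ as an increasing union of finitely generated subgroups $\Om_k$ normalized by $\Sg$. Then $\Sg_k=C_\Sg(\Om_k)$ is a finite index normal subgroup of $\Sg$, and
\[
L(\Om_k)\subseteq L(\Sg_k)'\cap M\subseteq L(\Om).
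\]
Put $A_k=(L(\Sg_k)e)'\cap\tilde Q$. Since $L(\Sg)e\subseteq\tilde Q$ is irreducible, the finite group $\Sg/\Sg_k$ acts ergodically on $A_k$. Hence $A_k$ is finite dimensional. We have $e(L(\Sg_k)'\cap M)e=\tilde P\ot A_k$, and therefore
\[
eL(\Om)e=\tilde P\ot\tilde A,\qquad\text{where }\tilde A=(\cup_kA_k)''.
\]
By (1), $\tilde A$ is a factor, so it is a matrix algebra or is isomorphic to $\R$. Apply \eqref{amp} with $N=L(\Om)$. This gives $L(\Om)=\hat P\ot A$ with $A\cong\tilde A$. If $A$ is a matrix algebra, we absorb it into $\hat P$.

(3) Let $\theta=\Ad(v_g)|_{L(\Om)}$. Since $\hat Q\hat P$ spans a dense subspace of $M$ and $\hat P\subseteq L(\Om)$, there is $y\in\hat Q$ with $a=E_{L(\Om)}(v_gy)\neq0$. Then $\theta(x)a=ax$ for all $x\in\hat P$. By Lemma \ref{unitary}(1), applied in $L(\Om)$, the automorphism $\theta$ is an inner perturbation of $\mathrm{id}\otimes\beta$ for an automorphism $\beta$ of $A$. So $\theta$ is approximately inner. If $A=\C1$, it is inner, and Lemma \ref{icc} gives $\La=\Om\times C_\La(\Om)$.

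(4) Put $F=\Sg\cap\Om$. The algebra $L(F\cap\Om_k)e$ lies in $A_k$, so it is finite dimensional. The algebra of an infinite group is diffuse, so $F\cap\Om_k$ is finite. Thus $F$ is locally finite.

Assume now that $\tilde A\cong\R$. The trace preserving expectation $E:\tilde Q\to L(\Sg)e$ maps $A_k$ into $(L(\Sg_k)'\cap L(\Sg))e\subseteq L(F)e$. Hence $E(\tilde A)\subseteq L(F)e$. By the Pimsner--Popa inequality there is $\lambda>0$ with $E(x)\geq\lambda x$ for all $x\geq0$. Take nonzero projections $p_i\in\tilde A$ with $\tau(p_i)\to0$. Then $\|E(p_i)\|\geq\lambda$, while $\|E(p_i)\|_2\to0$. So $L(F)e$ is infinite dimensional, and $F$ is infinite.

Next we show that $\Sg\Om_k$ has infinite index in $\La$ for every $k$. The group $F\cap\Sg_k$ is infinite, and each of its elements has a finite conjugacy class in $\Sg\Om_k$. So $\Sg\Om_k$ is not icc, and it cannot have finite index.

On the other hand, $\Sg\Om=\cup_k\Sg\Om_k$ has finite index in $\La$ by Proposition \ref{attach}(3). It follows that $\La$ is not finitely generated. Finally, suppose $\G_n$ has property (T). Then so does $\hat P$ \cite{CJ85}, and $E_{L(\Om_k)}\to\mathrm{id}$ uniformly in $\|\cdot\|_2$ on the unit ball of $\hat P$. Hence $P\prec_ML(\Sg\Om_k)$ for some $k$, which contradicts Proposition \ref{attach}(3).
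\end{proof}

\begin{theorem}\label{nec}
Assume Notation \ref{not}. Then $\La$ has pairwise commuting normal icc subgroups $\La_n$ satisfying (a), (b), (c) and \eqref{conj}.
\end{theorem}

\begin{proof}
For each $n$, let $\Sg^{(n)}$ be given by Proposition \ref{sub} and put $\La_n=vC_\La(\Sg^{(n)})$. By Theorem \ref{one}, these subgroups are normal and icc, and they satisfy (a) and (b). More precisely, $L(\La_n)=\hat P_n\ot A_n$, where $\hat P_n$ is unitarily conjugate to $P_n^{t_n}$ for some $t_n>0$.

Let $m\neq n$ and $h\in\La_n\cap\La_m$. The group $\Upsilon=C_\La(h)$ contains finite index subgroups of $\Sg^{(n)}$ and of $\Sg^{(m)}$. Since $P_n\subseteq Q_m\prec_ML(\Sg^{(m)})$, we have $P_n\prec_ML(\Upsilon)$. By Proposition \ref{attach}(3), $\Upsilon$ has finite index, so $h=1$. Thus the normal subgroups $\La_n$ commute pairwise. They have trivial centers, so they generate their direct sum $S=\oplus_n\La_n$.

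In particular, the $\hat P_n$ commute. Fix $k$ and write
\[
M=P_1^{t_1}\ot\cdots\ot P_k^{t_k}\ot L(\oplus_{n>k}\G_n)^{1/(t_1\cdots t_k)}.
\]
Lemma \ref{unitary}(2) gives \eqref{conj}.

It remains to prove (c). Put $M_k=P_1\ot\cdots\ot P_k$. The tensor factor $P_1^{t_1}\ot\cdots\ot P_{k+1}^{t_{k+1}}$ is unitarily conjugate to $M_k\ot P_{k+1}^{t_1\cdots t_{k+1}}$. By \eqref{conj}, there are therefore unitaries $w_k\in M$ with $w_kM_kw_k^*\subseteq L(S)$.

Consider the trace preserving embedding $\delta:M\to M\ot L(\La/S)$ given by $\delta(v_g)=v_g\otimes v_{gS}$. It satisfies $\delta(y)=y\otimes1$ for $y\in L(S)$. Hence the unitaries $\xi_k=\delta(w_k)^*(w_k\otimes1)$ satisfy $\delta(x)\xi_k=\xi_k(x\otimes1)$ for all $x\in M_k$. Since $\cup_kM_k$ is $\|\cdot\|_2$-dense in $M$, we obtain
\[
\|(v_g\otimes v_{gS})\xi_k(v_g^*\otimes1)-\xi_k\|_2\to0\qquad\text{for all }g\in\La.
\]
So any limit point of the states $\phi\mapsto\langle(1\otimes\phi)\xi_k,\xi_k\rangle$ on $\ell^\infty(\La/S)$ is an invariant mean.
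\end{proof}

The converse only requires the factors $L(\G_n)$ to be full.

\begin{theorem}\label{suff}
Let $(\G_n)_n$ be icc groups whose factors are full. Let $\La$ be an icc group with pairwise commuting normal icc subgroups $\La_n$ satisfying (a), (b) and (c). Then $L(\La)\cong L(\oplus_n\G_n)$.
\end{theorem}

\begin{proof}
Put $S=\oplus_n\La_n$ and $B=L(S)$. By (a), $L(\La_n)\ot\R\cong L(\G_n)\ot\R$ for all $n$. Infinite tensor products of II$_1$ factors are McDuff. Taking the tensor product over all $n$ therefore gives
\[
B\cong B\ot\R\cong L(\oplus_n\G_n).
\]
We will show that $L(\La)\cong B\ot\R$.

The group $\La/C_\La(S)$ contains $S$ as a normal subgroup, with amenable quotient $G=\La/SC_\La(S)$. A choice of section gives a cocycle action of $G$ on $B$. By (b), every $\Ad(v_g)|_B$ is an infinite tensor product of approximately inner automorphisms, so it is approximately inner.

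Suppose that $\Ad(v_g)|_B$ is centrally trivial. Any sequence $(v_{h_n})_n$ with $h_n\in\La_n$ is central in $B$. Hence $g$ commutes with all but finitely many $\La_n$. Central sequences of $L(\La_n)$ are also central in $B$, so $\Ad(v_g)$ is inner on each $L(\La_n)$ by Lemma \ref{chi}. Lemma \ref{icc} now shows that $g\in SC_\La(S)$.

Thus Theorem \ref{ocneanu} applies. It gives a decomposition $B=B_0\ot R_0$ such that every $v_g$ is the product of a unitary in $B$ and a unitary in $N=B_0'\cap L(\La)$. Consequently $L(\La)=B_0\ot N$. Since $\La$ is icc, $N$ is a II$_1$ factor, and it contains $R_0$.

By (c) there is a conditional expectation from
\[
\langle L(\La),e_B\rangle=B_0\ot\langle N,e_{R_0}\rangle
\]
onto $L(\La)$. It maps the injective algebra $\langle N,e_{R_0}\rangle$ onto $B_0'\cap L(\La)=N$. So $N$ is injective, and $N\cong\R$ by \cite{Co76}.
\end{proof}

Theorems \ref{nec} and \ref{suff} together prove Theorem \ref{A}.

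\medskip
\noindent\emph{Proof of Corollary \ref{B}.}
Direct factors are normal and satisfy (b), so sufficiency follows from Theorem \ref{A}. For necessity, take the subgroups constructed in Theorem \ref{nec}. Under any of (i)--(iii), Theorem \ref{one}(4) gives $A_n=\C1$ for all $n$. By Theorem \ref{one}(3), each $\La_n$ is a direct factor. Since the $\La_n$ commute and have trivial centers, we have $\La=\La_1\times\dots\times\La_k\times\Theta_k$ with $\Theta_k=C_\La(\La_1\cdots\La_k)$. The last assertion follows by taking relative commutants in \eqref{conj}.\hfill$\square$

\section{Proof of Theorem \ref{C}}

\noindent\emph{Proof of Theorem \ref{C}(1).}
Put $S=\oplus_n\G_n$ and $g=(g_n)_n$. Every nontrivial element of $\prod_n\G_n$ has infinitely many $S$-conjugates, so $\La$ is icc. Each $\G_n$ is a direct factor of $\La$, and $\La/S$ is cyclic. By Theorem \ref{A}, $L(\La)\cong L(S)$.

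Suppose $\La=D\times D'$ with $D\neq1$. The subgroup $\G_n$ is the centralizer of $\oplus_{m\neq n}\G_m$ in $\La$. Centralizers in a direct product split, so $\G_n=(\G_n\cap D)\times(\G_n\cap D')$. By solidity, $\G_n$ is not a nontrivial direct product, so it lies in $D$ or in $D'$. Since $C_\La(S)=1$, some $\G_n$ lies in $D$. Thus $g$ commutes with no nontrivial direct factor of $\La$. In an infinite direct sum, every element commutes with all but finitely many summands, so $\La$ has no such decomposition.\hfill$\square$

\medskip
For part (2) we need a group that realizes the alternative $A\cong\R$ of Theorem \ref{one}. Choose distinct odd primes $q_k$ with $\sum_k1/q_k<\infty$, and let $K_k=(\Z/q_k\Z)\rtimes(\Z/q_k\Z)^\times$ be the affine groups. Define
\[
H_0=\F_\infty,\qquad H_k=(H_{k-1}\times K_k)*\F_\infty,\qquad H=\bigcup_kH_k.
\]
All these groups are icc. Note that $K_l$ commutes with $H_k$ whenever $l>k$.

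\begin{prop}\label{H}
$L(H)\cong L(\F_\infty)\ot\R$.
\end{prop}

\begin{proof}
We first recall a compression formula from \cite{Dy93}. Let $A$ and $B$ be tracial von Neumann algebras, and consider
\[
\mathcal N=(M_m(\C)\oplus B)*L(\F_\infty)\subseteq\mathcal P=((A\otimes M_m(\C))\oplus B)*L(\F_\infty).
\]
For a minimal projection $f\in M_m(\C)$ we have
\begin{equation}\label{dykema}
f\mathcal Pf=(A\otimes f)*f\mathcal Nf.
\end{equation}
Indeed, $\mathcal P$ is generated by $\mathcal N$ and $A\otimes f$, so the two algebras on the right generate $f\mathcal Pf$. They are free because $\mathcal N$ and $(A\otimes M_m(\C))\oplus B$ are free over $M_m(\C)\oplus B$.

The free product of $L(\F_\infty)$ with a finite dimensional algebra is isomorphic to $L(\F_\infty)$ \cite{Dy93}, and so is every amplification of $L(\F_\infty)$ \cite{Ra92}. By \eqref{dykema} with $m=1$ and induction, the same holds for the free product of $L(\F_\infty)$ with any finite direct sum of matrix algebras and copies of $L(\F_\infty)$. In particular, $L(H_k)\cong L(\F_\infty)$ for all $k$.

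We have $L(K_k)=M_{q_k-1}(\C)\oplus\C^{q_k-1}$. Let $z_k$ be the unit of the matrix summand, and let $e_k\leq z_k$ be a minimal projection. Then $\tau(z_k)=1-1/q_k$ and $\tau(e_k)=1/q_k$. By the choice of the primes, the projection $z=\prod_kz_k$ is nonzero. The algebra $R_0=L(\oplus_kK_k)z$ is generated by commuting matrix algebras, so $R_0\cong\R$.

Put $K_{>k}=\oplus_{l>k}K_l$, $z_{\leq k}=z_1\cdots z_k$ and $z_{>k}=\prod_{l>k}z_l$. The factor $zL(H)z$ is generated by the increasing sequence of algebras
\[
zL(H_k\times K_{>k})z=z_{\leq k}L(H_k)z_{\leq k}\ot L(K_{>k})z_{>k}.
\]
In this decomposition, $R_0$ is the tensor product of a matrix subalgebra of the first factor with the whole second factor. So $R_0$ is a tensor factor of each of these algebras. Its relative commutant is identified with $N_k=f_kL(H_k)f_k$, where $f_k=e_1\cdots e_k$. The inclusion of $N_{k-1}$ in $N_k$ becomes $x\mapsto xe_k$. Thus $zL(H)z\cong N\ot R_0$, where $N$ is the tracial inductive limit of the $N_k$.

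The trace of $f_{k-1}$ is the reciprocal of an integer. Hence, for some $m$,
\[
L(H_{k-1}\times K_k)=(N_{k-1}\otimes M_m(\C))\oplus L(H_{k-1})^{\oplus(q_k-1)},
\]
with $f_k$ a minimal projection of $M_m(\C)$. By \eqref{dykema}, $N_k=N_{k-1}e_k*L(\F_\infty)$. So $N$ is an infinite free product of copies of $L(\F_\infty)$, and $N\cong L(\F_\infty)$. Therefore $zL(H)z\cong L(\F_\infty)\ot\R$. Amplifying proves the proposition.
\end{proof}

\noindent\emph{Proof of Theorem \ref{C}(2).}
Let $a_k\in K_k$ be a nontrivial translation. There is an automorphism $\theta$ of $H$ that agrees with conjugation by $a_1\cdots a_k$ on $H_k$ for every $k$. It is approximately inner on $L(H)$. Its restriction to $K_k$ has order $q_k$, whereas an inner automorphism of $H$ is trivial on $K_k$ for all large $k$. So $\theta$ has infinite order in $\operatorname{Out}(H)$.

Let $S=\oplus_n\La_n$ with $\La_n=H$, and let $\La=S\rtimes\Z$, where the generator acts by $\theta$ on every summand. Then $C_\La(\La_n)\subseteq S$ for all $n$, and $C_\La(S)=1$. By Lemma \ref{icc}, $\La$ is icc. Proposition \ref{H} and Theorem \ref{A} give $L(\La)\cong L(\oplus_n\F_\infty)$.

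We will use the following observation: if a nontrivial subgroup $D\leqslant H$ has nontrivial centralizer, then its normalizer has infinite index. By intersecting with $H_k$ for large $k$, it suffices to check this in the free product $H_k$. There, the centralizer of a nontrivial element is infinite cyclic or lies in a conjugate of a free factor. So the normalizer of $D$ is virtually cyclic or lies in a conjugate of a free factor.

Let $\La'=D_1\times D_2$ have finite index in $\La$. Since $S$ has infinite index, we may assume that $D_1\not\subseteq S$. Fix $n$ and put $\La_n'=\La_n\cap\La'$. The subgroups $D_1\cap\La_n'$ and $D_2\cap\La_n'$ commute and are normalized by $\La_n'$. By the observation, $D_i\cap\La_n'=1$ for some $i$. Both $D_i$ and $\La_n'$ are normal in $\La'$, so they commute. Lemma \ref{icc} gives $D_i\subseteq C_\La(\La_n)\subseteq S$, and hence $i=2$. This holds for every $n$, so $D_2\subseteq C_\La(S)=1$.\hfill$\square$

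\begin{Remarks}
(1) The preprint \cite{OAI26} asserts that $L(\F_2)\cong L(\F_\infty)$. We have not used this. Granting it, the group in Theorem \ref{C}(2) satisfies $L(\La)\cong L(\oplus_n\F_2)$, so property (T) in Corollary \ref{B}(iii) cannot be replaced by hyperbolicity.

(2) We do not know exactly which biexact groups $\G_n$ allow the alternative $A\cong\R$ in Theorem \ref{one}. It is excluded by property (T) and it occurs for $\F_\infty$. We also do not know whether the necessity part of Theorem \ref{A} holds for arbitrary icc property (T) summands. Our proof of that part uses biexactness in Proposition \ref{sub} and, through solidity, in Proposition \ref{attach}(1).
\end{Remarks}

\begin{thebibliography}{AMCFQ26}

\bibitem[AMCFQ26]{AMCFQ26} J. F. Ariza Mej\'ia, I. Chifan, A. Fern\'andez Quero, \textit{Non-amenable $C^*$-superrigid groups that are not $W^*$-superrigid}, arXiv:2602.05290.

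\bibitem[AMCOS25]{AMCOS25} J. F. Ariza Mej\'ia, I. Chifan, D. Osin, B. Sun, \textit{McDuff superrigidity for group II$_1$ factors}, arXiv:2511.23123.

\bibitem[BC15]{BC15} R. Boutonnet, A. Carderi, \textit{Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}, Geom. Funct. Anal. \textbf{25} (2015), 1688--1705.

\bibitem[BO08]{BO08} N. P. Brown, N. Ozawa, \textit{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, AMS, 2008.

\bibitem[CDD20]{CDD20} I. Chifan, A. Diaz-Arias, D. Drimbe, \textit{New examples of $W^*$ and $C^*$-superrigid groups}, arXiv:2010.01223.

\bibitem[CdSS16]{CdSS16} I. Chifan, R. de Santiago, T. Sinclair, \textit{$W^*$-rigidity for the von Neumann algebras of products of hyperbolic groups}, Geom. Funct. Anal. \textbf{26} (2016), 136--159.

\bibitem[CU18]{CU18} I. Chifan, B. Udrea, \textit{Some rigidity results for II$_1$ factors arising from wreath products of property (T) groups}, arXiv:1804.04558. Our references are to the arXiv version.

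\bibitem[Co75]{Co75} A. Connes, \textit{Outer conjugacy classes of automorphisms of factors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{8} (1975), 383--419.

\bibitem[Co76]{Co76} A. Connes, \textit{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem[CJ85]{CJ85} A. Connes, V. Jones, \textit{Property T for von Neumann algebras}, Bull. London Math. Soc. \textbf{17} (1985), 57--62.

\bibitem[CD26]{CD26} J. Curda, D. Drimbe, \textit{Examples of $W^*$ and $C^*$-superrigid product groups}, arXiv:2602.05618.

\bibitem[Dr20]{Dr20} D. Drimbe, \textit{Product rigidity in von Neumann and $C^*$-algebras via s-malleable deformations}, arXiv:2012.04089.

\bibitem[DHI16]{DHI16} D. Drimbe, D. Hoff, A. Ioana, \textit{Prime II$_1$ factors arising from irreducible lattices in products of rank one simple Lie groups}, J. Reine Angew. Math. \textbf{757} (2019), 197--246.

\bibitem[Dy93]{Dy93} K. Dykema, \textit{Free products of hyperfinite von Neumann algebras and free dimension}, Duke Math. J. \textbf{69} (1993), 97--119.

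\bibitem[Io11]{Io11} A. Ioana, \textit{Uniqueness of the group measure space decomposition for Popa's $\mathcal{HT}$ factors}, Geom. Funct. Anal. \textbf{22} (2012), 699--732.

\bibitem[IPV10]{IPV10} A. Ioana, S. Popa, S. Vaes, \textit{A class of superrigid group von Neumann algebras}, Ann. of Math. \textbf{178} (2013), 231--286.

\bibitem[Is17]{Is17} Y. Isono, \textit{Unique prime factorization for infinite tensor product factors}, arXiv:1712.00925.

\bibitem[MvN43]{MvN43} F. J. Murray, J. von Neumann, \textit{On rings of operators IV}, Ann. of Math. \textbf{44} (1943), 716--808.

\bibitem[Oc85]{Oc85} A. Ocneanu, \textit{Actions of discrete amenable groups on von Neumann algebras}, Lecture Notes in Mathematics 1138, Springer, 1985.

\bibitem[OAI26]{OAI26} OpenAI, \textit{An isomorphism of the free group factors}, preprint, September 2026, github.com/openai/math.

\bibitem[Oz03]{Oz03} N. Ozawa, \textit{Solid von Neumann algebras}, Acta Math. \textbf{192} (2004), 111--117.

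\bibitem[OP03]{OP03} N. Ozawa, S. Popa, \textit{Some prime factorization results for type II$_1$ factors}, Invent. Math. \textbf{156} (2004), 223--234.

\bibitem[Po03]{Po03} S. Popa, \textit{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem[Po06]{Po06} S. Popa, \textit{Deformation and rigidity for group actions and von Neumann algebras}, International Congress of Mathematicians, Vol. I, Eur. Math. Soc., 2007, 445--477.

\bibitem[Ra92]{Ra92} F. R\u adulescu, \textit{The fundamental group of the von Neumann algebra of a free group with infinitely many generators is $\mathbb R_+\setminus\{0\}$}, J. Amer. Math. Soc. \textbf{5} (1992), 517--532.

\bibitem[Va07]{Va07} S. Vaes, \textit{Explicit computations of all finite index bimodules for a family of II$_1$ factors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 743--788.

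\bibitem[Va12]{Va12} S. Vaes, \textit{An inner amenable group whose von Neumann algebra does not have property Gamma}, Acta Math. \textbf{208} (2012), 389--394.

\end{thebibliography}
\end{document}
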